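\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\bR{\mathbb R}\def\bC{\mathbb C}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cF{\mathcal F}
\def\cO{\mathcal O}\def\cQ{\mathcal Q}\def\cW{\mathcal W}
\def\gh{\mathfrak h}\def\gk{\mathfrak k}\def\gm{\mathfrak m}\def\gv{\mathfrak v}
\def\a{\alpha}\def\e{\varepsilon}\def\G{\Gamma}\def\L{\Lambda}\def\Om{\Omega}
\def\ov{\overline}\def\la{\langle}\def\ra{\rangle}
\def\ran{{\rm ran}\,}\def\dv{{\rm div}\,}\def\im{{\rm Im}\,}
\def\loc{{\rm loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Collisions of point interactions]
{On the Schr\"odinger equation with colliding point interactions}
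\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schr\"odinger equation in $\bR^3$ with $N$ moving point interactions is known to generate a unique unitary propagator as long as the centres stay apart. We solve the Cauchy problem through collisions of any multiplicity in which the colliding centres have distinct velocities. The trajectories and strengths are arbitrary smooth functions. At the collision time exactly $n\geq 1$ independent states collapse to points, and we compute $n$ from the inertia of the matrices $(|v_j-v_l|^{-1})$ formed from the velocities. Hence no strongly continuous unitary propagator exists, and the unitary continuations are parametrized by the group $U(n)$. For two centres in uniform motion we show that the propagator has no limit as the impact parameter tends to zero, and that every unitary continuation is a limit point.
\end{abstract}
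\maketitle

\section{Introduction}
Let $Y=\{y_1,\dots,y_N\}$ consist of distinct points of $\bR^3$ and let $\a\in\bR^N$. The point interaction Hamiltonian $H_{\a,Y}$ is the self-adjoint extension of $-\Delta\upharpoonright C_0^\infty(\bR^3\setminus Y)$ defined by the conditions
\begin{gather*}
u(x)=q_j\Big(\frac1{4\pi|x-y_j|}+\a_j\Big)+o(1),\qquad x\to y_j,
\end{gather*}
where the $q_j\in\bC$ are called the charges of $u$ (see \cite{AGHH}). If the centres move along given curves, one obtains the equation
\begin{gather}\label{1.1}
i\partial_t u=H_{\a(t),Y(t)}u,
\end{gather}
a basic model for an electron in the field of moving atoms. Both the domain and the form domain of its Hamiltonian depend on $t$.

G.~Dell'Antonio, R.~Figari and A.~Teta \cite{DFT} proved that \eqref{1.1} generates a unitary propagator $U(t,s)$ when the curves are smooth and the centres never meet. A.~Posilicano \cite{Pos} gave another construction for one centre, and D.~Yafaev \cite{Yaf} studied scattering by one centre of variable strength. Collisions are likewise excluded in the treatment of moving $\delta$-potentials on the line in \cite{NZ} and of the Dirac equation with moving nuclei in \cite{KY,CSN}. For the Schr\"odinger equation with Coulomb centres they are harmless \cite{Yaj}. For \eqref{1.1} the difficulty is real, since the lowest eigenvalue tends to $-\infty$ when two centres approach each other (see \cite{FST} for a discussion).

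One special case is solvable. E.~Solov'ev \cite{Sol} observed that for uniform motion and $\a=0$ a time-dependent change of scale makes \eqref{1.1} stationary. A bound state shrinking to the collision point can be read off from his transformation. Beyond such explicit models it has, to our knowledge, remained open whether solutions of \eqref{1.1} can be continued through a collision, and in how many ways.

This paper answers both questions under the following assumption.

\smallskip
(a) The functions $y_j:[-1,1]\to\bR^3$ and $\a_j:[-1,1]\to\bR$ are smooth, the points $y_j(t)$ are distinct for $t\ne0$, and $\dot y_j(0)\neq\dot y_l(0)$ whenever $y_j(0)=y_l(0)$, $j\neq l$.
\smallskip

Let $x_1,\dots,x_M$ be the distinct points among the $y_j(0)$. The centres with $y_j(0)=x_m$ form the $m$th \emph{cluster}, and $V_m$ denotes the set of their velocities at $t=0$. A cluster may consist of one centre. For a finite set $V=\{v_j\}\subset\bR^3$ let $\L$ be the matrix with entries $\L_{jj}=0$ and $\L_{jl}=|v_j-v_l|^{-1}$, let $\nu_+(\L)$ be the number of its positive eigenvalues, and put
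\begin{gather}\label{1.2}
n(V)=\nu_+(\L)+\dim\Big\{q\in\ker\L:\sum_j q_j=0\Big\}.
\end{gather}
We shall see that $n(V)$ is the total multiplicity of the eigenvalues of $H_V:=H_{0,V}$. It is zero for a single centre and positive otherwise.

\begin{theorem}\label{th1.1}
Assume {\rm (a)} and let $n=\sum_m n(V_m)$. Then:

{\rm (i)} The strong limits $\Om_\pm=\lim_{t\to\pm0}U(\pm1,t)$ exist and are isometries. Each of the spaces $\cC_\pm=\ker\Om_\pm^*$ has dimension $n$.

{\rm (ii)} If $u(t)=U(t,\pm1)f$ and $t\to\pm0$, then in $L^2(\bR^3)$
\begin{gather}\label{1.3}
u(t,x)=\Om_\pm^*f(x)+\sum_{m=1}^M|t|^{-3/2}e^{i|x-x_m|^2/4t}\,
e_{m,t}\Big(\frac{x-x_m}{t}\Big)+o(1),
\end{gather}
where $e_{m,t}$ lies in the span of the eigenfunctions of $H_{V_m}$. The limits $p_m=\lim\|e_{m,t}\|^2$ exist, and $\sum_m p_m=\|f\|^2-\|\Om_\pm^*f\|^2$.
\end{theorem}

Thus $|u(t)|^2dx$ tends to $|\Om_\pm^*f|^2dx+\sum p_m\delta_{x_m}$. The number of collapsing states depends neither on the strengths nor on the accelerations. No spectral assumption is made on $H_{V_m}$: it may have a resonance or an eigenvalue at zero.

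By a \emph{solution on} $[-1,1]$ we mean a weakly continuous function $u:[-1,1]\to L^2(\bR^3)$ that evolves by $U$ on each side of $t=0$. Weak continuity is forced as soon as $u$ solves the free equation, in the sense of distributions, away from the centres. A linear operator $S$ is called a \emph{continuation} if for every $f$ there is a solution with $u(-1)=f$ and $u(1)=Sf$.

\begin{theorem}\label{th1.2}
Assume {\rm (a)} and let $P_-$ be the orthogonal projection onto $\cC_-$. Then:

{\rm (i)} For each $f$ the solutions with $u(-1)=f$ form an affine space of dimension $n$. One of them is strongly continuous if and only if $P_-f=0$. In particular, if a collision occurs, then \eqref{1.1} has no strongly continuous unitary propagator on $[-1,1]$.

{\rm (ii)} The contractive continuations are exactly the operators
\begin{gather}\label{1.4}
S_C=\Om_+\Om_-^*+CP_-,
\end{gather}
where $C:\cC_-\to\cC_+$ is a contraction. The operator $S_C$ is unitary if and only if $C$ is unitary.
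\end{theorem}

One might hope to single out a continuation by letting the centres narrowly miss each other. This fails already in the simplest case.

\begin{theorem}\label{th1.3}
Let $N=2$, let $\a_1,\a_2$ be constants, and let $U_\e$ be the propagator for $y_{1,2}(t)=\pm\frac12(vt,\e,0)$, where $v>0$. Let $f_\pm$ be unit vectors spanning the spaces $\cC_\pm$ of the problem with $\e=0$. There is a continuous real function $\vartheta$ such that, as $\e\to+0$,
\begin{gather*}
U_\e(1,-1)-\Om_+\Om_-^*-e^{i\vartheta(\e)}\la f_-,\cdot\,\ra f_+\to0\quad\text{strongly},\\
\vartheta(\e)=\frac{\pi\kappa^2}{v\e}+O\Big(\log\frac1\e\Big),
\end{gather*}
where $\kappa=0.567\ldots$ is the root of $\kappa=e^{-\kappa}$. Hence the strong limit points of $U_\e(1,-1)$ are exactly the unitary continuations.
\end{theorem}

The proof of Theorem \ref{th1.1} has two parts. For a single cluster, Solov'ev's change of scale sends the collision to $s=\infty$ and turns the Hamiltonian into $H_V$ plus a local perturbation of size $1/s$. This perturbation is not integrable, but a weak decay estimate for $H_V$, valid for every $V$, suffices to control it. Different clusters are then decoupled by a virial estimate of the kind used by G.~M.~Graf \cite{Graf} for the charge transfer model.

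\section{Preliminaries}
\subsection{Notation}
We write $L^2=L^2(\bR^3)$, $H_0=-\Delta$ and $B_R=\{|x|<R\}$. Inner products and forms are antilinear in the first argument, and $\gh(u)=\gh(u,u)$. The Hessian of a function $g$ is denoted by $g''$. We put
\begin{gather*}
J(v,u)=\tfrac1{2i}(\bar v\nabla u-u\nabla\bar v),\qquad J(u)=J(u,u).
\end{gather*}
For vectors, $o(1)$ refers to the norm of $L^2$.

\subsection{Point interactions at rest}
A \emph{weight} for $Y$ is a smooth positive function $\omega$ on $\bR^3\setminus Y$ that equals $|x-y_j|^{-1}$ near $y_j$ and is constant near infinity. On $\bR^3\setminus Y$ put
\begin{gather*}
Du=\omega\nabla(u/\omega),\qquad W=-\Delta\omega/\omega.
\end{gather*}
The function $W$ vanishes near $Y$ and near infinity. The form of $H_{\a,Y}$ has the ground state representation (cf.\ \cite{AHS,AGHH})
\begin{gather}\label{2.1}
\gh(u)=\int\big(|Du|^2+W|u|^2\big)+\sum_j\a_j|q_j(u)|^2
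\end{gather}
on the space $\cQ$ of all $u$ with $\|u\|_\cQ^2:=\|u\|^2+\|Du\|^2<\infty$. Here $q_j(u)$ is the limit at $y_j$ of the spherical means of $4\pi u/\omega$. Neither $\gh$ nor $\cQ$ depends on the weight. We write $\gh^0$ for the form with $\a=0$.

Hardy's inequality gives $H^1\subset\cQ$. If $\omega=|x-y_j|^{-1}$ on a ball $B$ of radius $r$ about $y_j$, then the one-dimensional trace inequality along rays gives
\begin{gather}\label{2.2}
|q_j(u)|^2\leq C\big(r\|Du\|^2_{L^2(B)}+r^{-1}\|u\|^2_{L^2(B)}\big).
\end{gather}
Since $\omega$ is real, $J(u)=\im(\bar u\,Du)$, which is integrable for $u\in\cQ$.

Now consider $H_V=H_{0,V}$. Let $P_p$ be the projection onto the span of its eigenfunctions and let $P_c=I-P_p$. Put $G_k(x)=e^{ik|x|}/(4\pi|x|)$ and define the matrix $\G(k)$ by
\begin{gather*}
\G(k)_{jj}=-\frac{ik}{4\pi},\qquad \G(k)_{jl}=-G_k(v_j-v_l),\quad j\ne l.
\end{gather*}
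We use the following standard facts (\cite[Chapter II.1]{AGHH}, \cite{DMSY}).

(S1) For $\kappa>0$ the kernel of $H_V+\kappa^2$ consists of the functions $\sum q_jG_{i\kappa}(\cdot-v_j)$ with $q\in\ker\G(i\kappa)$. There are no positive eigenvalues.

(S2) The matrix $\G(k)$ is invertible for $k>0$. Let $q(p)=\G(|p|)^{-1}(e^{ip\cdot v_l})_l$. The formula
\begin{gather}\label{2.3}
\cF h_0(x)=h_0(x)+(2\pi)^{-3/2}\sum_j\int q_j(p)\,G_{|p|}(x-v_j)\,\hat h_0(p)\,dp,
\end{gather}
where $\hat h_0\in C_0^\infty(\bR^3\setminus\{0\})$, extends to a unitary map $\cF:L^2\to\ran P_c$ with $H_V\cF=\cF H_0$.

(S3) For each $h\in\ran P_c$ there is $h'\in L^2$ such that $e^{-isH_V}h=e^{-isH_0}h'+o(1)$ as $s\to+\infty$.

\begin{lemma}\label{lem2.1}
The rank of $P_p$ equals $n(V)$. It is zero if $V$ has one point, and positive otherwise.
\end{lemma}
\begin{proof}
The derivative of $4\pi\G(i\kappa)$ in $\kappa$ is the matrix $(e^{-\kappa|v_j-v_l|})$, which is positive definite for $\kappa>0$. Moreover $\G(i\kappa)>0$ for large $\kappa$, and $4\pi\G(0)=-\L$. By (S1) there are therefore $\nu_+(\L)$ negative eigenvalues.

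An eigenfunction with eigenvalue zero is harmonic off $V$, so it has the form $\sum q_jG_0(\cdot-v_j)$. Such a function lies in $L^2$ exactly when $\sum q_j=0$, and it satisfies the boundary conditions exactly when $\L q=0$. Finally, $\L$ has trace zero and is nonzero if $V$ has at least two points.
\end{proof}

Fix $R$ with $V\subset B_R$ and let $\|u\|_\loc^2=\int_{B_R}(|u|^2+|Du|^2)$.

\begin{lemma}\label{lem2.2}
For $h\in P_c\cQ$ and $s\geq1$,
\begin{gather}\label{2.4}
\int_s^\infty\|e^{-i\sigma H_V}h\|_\loc\,\frac{d\sigma}\sigma\leq Cs^{-1/6}\|h\|_\cQ .
\end{gather}
\end{lemma}
\begin{proof}
By H\"older's inequality it suffices to bound the norm of the function $\sigma\mapsto\|e^{-i\sigma H_V}h\|_\loc$ in $L^2(\bR)+L^6(\bR)$ by $C\|h\|_\cQ$. Write $h=\cF h_0$. Then $\|h\|_\cQ$ is comparable to $\|h_0\|_{H^1}$, and we may assume that $\hat h_0\in C_0^\infty(\bR^3\setminus\{0\})$.

We first show that the function
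\begin{gather*}
\varrho(k)=k^2\int_{S^2}|q(k\theta)|^2d\theta
\end{gather*}
is bounded on $(0,\infty)$. It is continuous, and it is bounded for large $k$ because $\G(k)^{-1}=O(1/k)$. By \eqref{2.3} the $j$th charge of $\cF h_0$ equals $(2\pi)^{-3/2}\int q_j\hat h_0\,dp$, and by \eqref{2.2} this functional is bounded on $H^1$. Hence $\int_0^1\varrho\,dk<\infty$. On the other hand, $\G(k)^*=\G(-k)$ for real $k$, so $\varrho$ extends meromorphically to a neighbourhood of $0$. Being integrable, it has no pole there.

Let $\beta(k)=k\|\hat h_0(k\,\cdot)\|_{L^2(S^2)}$. From \eqref{2.3},
\begin{gather*}
e^{-i\sigma H_V}h=e^{-i\sigma H_0}h_0+\int_0^\infty e^{-i\sigma k^2}A(k)\,dk,\\
A(k)=\sum_ja_j(k)G_k(\cdot-v_j),\qquad |a_j|\leq\varrho^{1/2}\beta.
\end{gather*}
Thus $\|A(k)\|_\loc\leq C(1+k)\beta(k)$, and $\|(1+k)\beta\|_{L^2(dk)}\le C\|h_0\|_{H^1}$.

For the free term we apply Kato's estimate \cite{Kato}
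\begin{gather*}
\int_\bR\big\|\,|x|^{-1}e^{-i\sigma H_0}f\big\|^2d\sigma\leq C\|f\|^2
\end{gather*}
to $h_0$ and $\nabla h_0$. Together with Hardy's inequality it gives the bound in $L^2(\bR)$. In the second term we use the variable $\lambda=k^2$. The part $k\geq1$ is bounded in $L^2(\bR)$ by Plancherel's theorem. The part $k\leq1$ is bounded in $L^6(\bR)$ by the Hausdorff--Young inequality for functions with values in a Hilbert space, since
\begin{gather*}
\int_0^1(\beta/k)^{6/5}k\,dk\leq\|\beta\|_{L^2}^{6/5}\Big(\int_0^1k^{-1/2}dk\Big)^{2/5}.\qedhere
\end{gather*}
\end{proof}

\subsection{Motion without collisions}
We need a weak form of \eqref{1.1} that is local and behaves well under changes of variables. Let $I$ be a compact interval on which the centres are distinct, and let $\gh_t$, $\cQ_t$ correspond to $H_{\a(t),Y(t)}$. Choose weights $\omega_t$ depending smoothly on $t$.

Call $u(t,x)$ \emph{admissible} if $u/\omega$ and its first derivatives in $t$ and $x$ belong to $L^2_\loc(\omega^2dt\,dx)$. For admissible $u$ and $v$, one of which has compact support in the interior of $I\times\bR^3$, put
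\begin{gather}\label{2.5}
\cA(v,u)=\int_I\Big(\frac i2\int(\bar v\,\partial_tu-u\,\partial_t\bar v)\,dx-\gh_t(v,u)\Big)dt.
\end{gather}
The terms containing $\partial_t\omega$ cancel, so the integral converges absolutely.

\begin{definition}
An admissible $u\in C(I;L^2)$ is a \emph{regular solution with source} $F\in L^1(I;L^2)$ if $\cA(v,u)=\int_I\la v,F\ra\,dt$ for every admissible $v$ of compact support. If no source is mentioned, $F=0$.
\end{definition}

Away from the centres this says that $(i\partial_t+\Delta)u=F$. If $u$ is a regular solution and $\chi(x)$ is smooth and constant near each centre and near infinity, then $\chi u$ has the source $[\Delta,\chi]u$, provided that this function lies in $L^1(I;L^2)$.

As in \cite{KY}, we freeze the centres by a change of coordinates. A \emph{straightening} is a smooth family of diffeomorphisms $\Psi_t$ of $\bR^3$, equal to the identity outside a compact set, such that
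\begin{gather*}
\Psi_t(\xi)=y_j(t)+r(t)(\xi-\xi_j),\qquad r(t)>0,
\end{gather*}
near fixed points $\xi_j$. Its velocity field $X=\dot\Psi_t\circ\Psi_t^{-1}$ satisfies
\begin{gather}\label{2.6}
X(t,x)=\dot y_j(t)+\mu(t)(x-y_j(t))\quad\text{near }y_j(t),
\end{gather}
with $\mu=\dot r/r$. Conversely, the flow of any smooth compactly supported field satisfying \eqref{2.6} is a straightening. Define unitary operators $T_t$ and forms $\gk_t$ by
\begin{gather}\label{2.7}
\begin{gathered}
T_tw=\big(|\det\Psi_t'|^{-1/2}w\big)\circ\Psi_t^{-1},\\
\gk_t(w)=\gh_t(T_tw)-\int X\cdot J(T_tw).
\end{gathered}
\end{gather}
Let $\omega$ be a weight for $\{\xi_j\}$, and use the weights $\omega_t=r^{-1}\omega\circ\Psi_t^{-1}$. Then $\gk_t(w)$ is the integral of a quadratic expression in $w$ and $Dw$, plus the sum $\sum r^{-1}\a_j|q_j(w)|^2$. The coefficients are smooth and bounded, and the leading one is positive definite. So the $\gk_t$ are closed semibounded forms on one space $\cQ$, and they depend smoothly on $t$.

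Kisy\'nski's theorem \cite{Kis} states the following for such a family, with associated operators $K_t$. The equation $i\dot w=K_tw$ has a unique unitary propagator. It is bounded on $\cQ$, and data in $\cQ$ give solutions in $C(I;\cQ)\cap C^1(I;\cQ^*)$. Data in the operator domain give solutions in $C^1(I;L^2)$, which we call strong. For data in $\cQ$,
\begin{gather}\label{2.8}
\frac d{dt}\gk_t(w(t))=\dot\gk_t(w(t)).
\end{gather}

\begin{proposition}\label{pr2.4}
{\rm (i)} There is a unique unitary propagator $U$ on $I$ such that every regular solution with source $F$ satisfies
\begin{gather}\label{2.9}
u(t)=U(t,s)u(s)-i\int_s^tU(t,\sigma)F(\sigma)\,d\sigma,
\end{gather}
and regular solutions exist for a dense set of data. For any straightening, $T_t^{-1}U(t,s)T_s$ is the propagator of the forms $\gk_t$. If the trajectories depend smoothly on a parameter, then $U$ is jointly strongly continuous in $t$, $s$ and this parameter.

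{\rm (ii)} Let $u(t)=U(t,s)u(s)$ have finite energy, that is, $u(s)\in\cQ_s$. If $g$ is smooth, real and constant near infinity, then
\begin{gather}\label{2.10}
\frac d{dt}\int g|u|^2=2\int\nabla g\cdot J(u).
\end{gather}
If $X$ is smooth, has compact support and satisfies \eqref{2.6}, and $\Sigma$ is the symmetric part of $\nabla X-\mu I$, then
\begin{multline}\label{2.11}
\frac d{dt}\Big(\gh_t(u)-\int X\cdot J(u)\Big)=-2\mu\,\gh^0_t(u)-2\int\nabla\bar u\cdot\Sigma\nabla u\\
+\frac12\int(\Delta\,\dv X)|u|^2+\sum_j(\dot\a_j-\mu\a_j)|q_j|^2-\int\partial_tX\cdot J(u).
\end{multline}
\end{proposition}
\begin{proof}
(i) For $u=T_tw$ one has $\partial_tu=T_t\dot w-X\cdot\nabla u-\frac12(\dv X)u$. Therefore
\begin{gather*}
\cA(T_tw_1,T_tw)=\int_I\big(i\la w_1,\dot w\ra-\gk_t(w_1,w)\big)dt.
\end{gather*}
So $T_t$ maps strong solutions to regular ones, and we define $U$ accordingly. Let $\tilde u$ be such a solution and let $u$ be a regular solution with source $F$. Test with $v=\theta(t)\zeta(x/R)\tilde u$, where $\theta$ and $\zeta$ are real cut-off functions, and use $\cA(v,u)=\ov{\cA(u,v)}$. Since $[\Delta,\zeta(\cdot/R)]\tilde u\to0$ in $L^2$ as $R\to\infty$, we get $i\frac d{dt}\la\tilde u,u\ra=\la\tilde u,F\ra$. This proves \eqref{2.9}, and also that $U$ does not depend on the straightening.

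If there is a parameter $\e$, choose the straightening smooth in $\e$. For solutions with the same datum in $\cQ$, \eqref{2.8} gives bounds in $\cQ$ that are locally uniform in $\e$. Hence $\frac d{dt}\la w_\e,w_{\e'}\ra=O(|\e-\e'|)$, and continuity follows.

(ii) Let $g_t=g\circ\Psi_t$. Then $\frac d{dt}\la w,g_tw\ra=\la w,\dot g_tw\ra+2\,\im\gk_t(g_tw,w)$. The terms containing $X$ cancel, and \eqref{2.10} remains.

For \eqref{2.11} use the flow of $X$. By \eqref{2.8} we have to differentiate \eqref{2.7} at fixed $w$. The integral in \eqref{2.7} equals $\int(\Psi_t')^{-1}\dot\Psi_t\cdot J(w)$, and its derivative is $\int\partial_tX\cdot J(u)$. To differentiate $\gh_t(T_tw)$, write $w=w_1+w_2$, with $w_1$ supported close to the centres and $w_2$ supported away from them. On $w_1$ the flow acts by similarities, so $\gh^0_t(T_tw_1)$ is proportional to $r^{-2}$ and $|q_j|^2$ to $r^{-1}$. In the terms involving $w_2$ the form is the Dirichlet integral. Its derivative is the polarization of
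\begin{gather*}
-2\int\nabla\bar u\cdot(\Sigma+\mu I)\nabla u+\frac12\int(\Delta\,\dv X)|u|^2 .
\end{gather*}
Since $\Sigma$ and $\Delta\,\dv X$ vanish near the centres, these contributions add up to \eqref{2.11}.
\end{proof}

From now on a \emph{solution} on an interval without collisions is any function $U(t,s)f$ with $f\in L^2$. Solutions form a Hilbert space with the time-independent norm $\|u\|=\|u(t)\|$.

\subsection{A change of scale}
The next lemma is the transformation of \cite{Sol}, written for the form \eqref{2.5}. Let $d(t)>0$ and $\varphi(t)$ be smooth. Let $R_t$ be the rotation about the third axis $\mathbf e_3$ through the angle $\varphi(t)$, or minus this rotation. Put
\begin{gather}\label{2.12}
(L_t\phi)(x)=d^{-3/2}e^{i\dot d|x|^2/4d}\,\phi(R_t^{-1}x/d),\qquad ds=d^{-2}dt .
\end{gather}

\begin{lemma}\label{lem2.5}
The substitution $u(t)=L_t\phi(s)$ turns $\cA$ into the form \eqref{2.5} in the variables $s$ and $\xi=R_t^{-1}x/d$. The new centres are $R_t^{-1}y_j/d$, the new strengths are $d\a_j$, and the following terms are added to $\gh$:
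\begin{gather}\label{2.13}
-d^2\dot\varphi\int(\mathbf e_3\times\xi)\cdot J(\phi)+\frac{d^3\ddot d}4\int|\xi|^2|\phi|^2 .
\end{gather}
\end{lemma}
\begin{proof}
Let $\theta=\dot d|x|^2/4d$ and $u=e^{i\theta}\tilde u$. Pointwise,
\begin{multline*}
-\im(\bar u\,\partial_tu)-|Du|^2=-\im(\bar{\tilde u}\,\partial_t\tilde u)-|D\tilde u|^2\\
-2\nabla\theta\cdot J(\tilde u)-(\partial_t\theta+|\nabla\theta|^2)|\tilde u|^2 .
\end{multline*}
Here $2\nabla\theta=\dot d\,x/d$ and $\partial_t\theta+|\nabla\theta|^2=\ddot d\,|x|^2/4d$. The derivative $\partial_t$ at fixed $x$ equals
\begin{gather*}
d^{-2}\partial_s-(\dot d\,x/d+\dot\varphi\,\mathbf e_3\times x)\cdot\nabla_x .
\end{gather*}
So the terms $(\dot d\,x/d)\cdot J$ cancel and \eqref{2.13} remains. The function $d\,\omega_t(dR_t\xi)$ is a weight for the new centres, and $|q_j(u)|^2dt=d\,|q_j(\phi)|^2ds$. Polarization completes the proof.
\end{proof}

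\section{Propagation through a collision}
Throughout this section (a) is assumed. Mostly we consider $t<0$. The case $t>0$ follows by the substitution $u(t)\mapsto\ov{u(-t)}$, which replaces $V_m$ by $-V_m$ and leaves the matrices $\L$ unchanged.

\subsection{Limits at the collision time}
\begin{lemma}\label{lem3.1}
The strong limit $\Om_-$ exists and is an isometry. Every solution $u$ tends weakly to $\Om_-^*u(-1)$ as $t\to-0$. The convergence is strong if and only if $u(-1)\perp\cC_-$.
\end{lemma}
\begin{proof}
Let $f\in C_0^\infty(\bR^3\setminus\{x_1,\dots,x_M\})$. For small $|t|$ the constant function $f$ is a regular solution with source $\Delta f$. By \eqref{2.9},
\begin{gather}\label{3.1}
\|U(t,s)f-f\|\leq|t-s|\,\|\Delta f\|
\end{gather}
for $t,s<0$ close to $0$. Hence $U(-1,t)f$ converges. Such $f$ are dense, so the strong limit exists, and it is isometric. Taking adjoints gives the weak convergence. It is strong exactly when $\|\Om_-^*u(-1)\|=\|u(-1)\|$.
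\end{proof}

We call a solution \emph{collapsing} if it tends weakly to zero, that is, if $u(-1)\in\cC_-$. It remains to count and describe these solutions.

\subsection{A single cluster}
\begin{theorem}\label{th3.2}
Suppose that $y_j(0)=0$ for all $j$, and let $v_j=\dot y_j(0)$, $V=\{v_j\}$. Then $\dim\cC_-=n(V)$. Every collapsing solution has the form
\begin{gather*}
u(t,x)=|t|^{-3/2}e^{i|x|^2/4t}e_t(x/t)+o(1),\qquad e_t\in\ran P_p .
\end{gather*}
\end{theorem}
\begin{proof}
\emph{Step 1: reduction to fixed centres.} Apply Lemma \ref{lem2.5} with $d=|t|$, $R_t=-I$ and $s=-1/t$. The terms \eqref{2.13} vanish. So $\phi=L_t^{-1}u$ solves \eqref{1.1} in the time $s\to+\infty$, with centres $z_j=y_j(t)/t$ and strengths $\a_j/s$. These are smooth functions of $1/s$ up to $1/s=0$, where they take the values $v_j$ and $0$.

Let $\eta\in C_0^\infty(\bR^3)$ have small support and equal $1$ near the origin. For $s\geq s_0$, with $s_0$ large,
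\begin{gather*}
\Psi_s(\xi)=\xi+\sum_j\eta(\xi-v_j)\,(z_j(s)-v_j)
\end{gather*}
is a straightening. It is the identity outside some ball $B_R$. Put $\phi=T_sw$, and let $\gh$ and $\cQ$ be the form and the form domain of $H_V$. The coefficients of $\gk_s$ are smooth in $1/s$. They coincide with those of $\gh$ outside $B_R$ and at $1/s=0$. Together with \eqref{2.2} this shows that $\gv_s=\gk_s-\gh$ satisfies
\begin{gather}\label{3.2}
|\gv_s(w_1,w_2)|\leq\frac Cs\|w_1\|_\loc\|w_2\|_\loc,\qquad
|\dot\gv_s(w)|\leq\frac C{s^2}\|w\|_\cQ^2 .
\end{gather}
By \eqref{2.8} and Gronwall's lemma, a solution of finite energy satisfies
\begin{gather}\label{3.3}
\|w\|_*:=\sup_{\sigma\geq s_0}\|w(\sigma)\|_\cQ\leq C\|w(s)\|_\cQ\qquad\text{for every }s\geq s_0 .
\end{gather}

\emph{Step 2: the continuous part.} Put $\cW_sw=e^{isH_V}P_cw(s)$. For $h\in P_c\cQ$,
\begin{gather*}
\frac d{ds}\la h,\cW_sw\ra=-i\,\gv_s(e^{-isH_V}h,w(s)).
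\end{gather*}
By \eqref{3.2} and Lemma \ref{lem2.2}, for $s'>s$,
\begin{gather*}
|\la h,\cW_{s'}w-\cW_sw\ra|\leq Cs^{-1/6}\|h\|_\cQ\|w\|_* .
\end{gather*}
Take $h=\cW_{s'}w-\cW_sw$, for which $\|h\|_\cQ\leq C\|w\|_*$. We obtain
\begin{gather}\label{3.4}
\|\cW_{s'}w-\cW_sw\|\leq Cs^{-1/12}\|w\|_* .
\end{gather}
The $\cW_s$ are contractions, so $\cW w=\lim\cW_sw$ exists for every solution. By (S3),
\begin{gather*}
w(s)=e^{-isH_0}h'+P_pw(s)+o(1),\qquad\|h'\|=\|\cW w\| .
\end{gather*}
The first term tends to zero in $L^2(B_R)$. The second stays in a compact set, and $T_s\to I$ strongly. So applying $T_s$ changes the right-hand side by $o(1)$, and
\begin{gather}\label{3.5}
u(t)=L_te^{-isH_0}h'+L_tP_pw(s)+o(1).
\end{gather}
By Lemma \ref{lem2.5} with no centres, the first term solves the free equation. It therefore converges in $L^2$ as $t\to-0$. The second term tends weakly to zero. Lemma \ref{lem3.1} now gives
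\begin{gather}\label{3.6}
\|\cW w\|=\|\Om_-^*u(-1)\|={\rm dist}\,(u(-1),\cC_-).
\end{gather}

\emph{Step 3: the dimension.} If $u$ is collapsing, then $h'=0$, and \eqref{3.5} is the asserted asymptotic form. An orthonormal family of collapsing solutions gives an asymptotically orthonormal family of vectors $P_pw(s)$. By Lemma \ref{lem2.1}, $\dim\cC_-\leq n(V)$.

For the converse fix a large $s$ and consider the solutions with $w(s)\in\ran P_p$. They form a space of dimension $n(V)$. On it $\cW_sw=0$, and $\|w\|_*\leq C\|w\|$ by \eqref{3.3}. By \eqref{3.4} we have $\|\cW w\|\leq\frac12\|w\|$ there if $s$ is large enough. In view of \eqref{3.6}, the orthogonal projection onto $\cC_-$ is injective on this space.
\end{proof}

\subsection{Several clusters}
A \emph{subsystem} is obtained by deleting some of the clusters, possibly none or all. Fix $\rho>0$ such that the balls $B(x_m,3\rho)$ are disjoint. Let $\cO$ be the set of all $x$ with $|x-x_m|>\rho$ for every $m$.

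By (a) there are $c>0$ and $t_0<0$ such that, for $t_0\leq t<0$, the balls $B(y_j(t),3c|t|)$ are disjoint and each lies in one of the balls $B(x_m,\rho/2)$. Choose a smooth positive function $\varpi$ with $\varpi(r)=1/r$ for $r\leq c$ and $\varpi(r)=1$ for $r\geq2c$. We use the weights and norms
\begin{gather*}
\omega_t(x)=|t|^{-1}\prod_j\varpi\Big(\frac{|x-y_j(t)|}{|t|}\Big),\qquad
\|u\|_t^2=\|u\|^2+t^2\|Du\|^2 .
\end{gather*}
Then $|W|\leq Ct^{-2}$ and $|\nabla u|\le |Du|+C|u|/|t|$ outside the balls $B(y_j,c|t|)$. By \eqref{2.2}, $|q_j(u)|^2\leq C|t|^{-1}\|u\|_t^2$. For a solution $u$ put
\begin{gather*}
M_\tau(u)^2=\int_\tau^0|t|\,\|u(t)\|^2_{H^1(\cO)}\,dt .
\end{gather*}

\begin{lemma}\label{lem3.3}
If $|t_0|$ is small enough, then every solution of finite energy of every subsystem satisfies
\begin{gather}\label{3.7}
\sup_{\tau\leq t<0}\|u(t)\|_t+M_\tau(u)\leq C\|u(\tau)\|_\tau,\qquad t_0\leq\tau<0,
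\end{gather}
with $C$ independent of $\tau$.
\end{lemma}
\begin{proof}
Let $\eta$ be smooth and nonincreasing, with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Define
\begin{gather*}
g(x)=\sum_m\int_0^{|x-x_m|}r\,\eta(2r/\rho)\,dr,\\
Z(t,x)=\sum_j\eta\Big(\frac{|x-y_j(t)|}{c|t|}\Big)\Big(\dot y_j(t)-\frac{y_j(t)-y_j(0)}t\Big).
\end{gather*}
Then $g''\leq I$ everywhere and $g''=0$ on $\cO$. On $B(x_m,\rho/2)$ we have $\nabla g=x-x_m$. The last bracket in $Z$ is smooth and vanishes at $t=0$. Hence
\begin{gather*}
|Z|\le C|t|,\qquad|\partial_tZ|+|\nabla Z|\leq C,\qquad|\Delta\,\dv Z|\leq Ct^{-2},
\end{gather*}
and $\nabla Z=0$ on the balls $B(y_j,c|t|)$.

The field $X=t^{-1}\nabla g+Z$ satisfies \eqref{2.6} with $\mu=1/t$. Consider
\begin{gather*}
E(t)=t^2\Big(\gh_t(u)-\int X\cdot J(u)\Big)+\frac12\int g|u|^2+C_0\|u\|^2 .
\end{gather*}
For $C_0$ large and $|t_0|$ small, $E(t)$ is comparable to $\|u(t)\|_t^2$. Differentiate by means of \eqref{2.10} and \eqref{2.11}. The terms $t\gh^0_t(u)$ and $\int\nabla g\cdot J(u)$ cancel, and we get
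\begin{multline*}
\dot E=2t\int\nabla\bar u\cdot(I-g'')\nabla u+\sum_j(t\a_j+t^2\dot\a_j)|q_j|^2
-2t^2\,{\rm Re}\!\int\nabla\bar u\cdot(\nabla Z)\nabla u\\
+\frac12\int(t\Delta^2g+t^2\Delta\,\dv Z)|u|^2-\int(2tZ+t^2\partial_tZ)\cdot J(u).
\end{multline*}
Each term after the first is bounded by $C\|u\|_t^2$. Since $t<0$,
\begin{gather*}
\dot E+2|t|\,\|\nabla u\|^2_{L^2(\cO)}\leq CE .
\end{gather*}
Gronwall's lemma gives \eqref{3.7}.
\end{proof}

\begin{lemma}\label{lem3.4}
Let $\chi$ be smooth and real, with $\nabla\chi$ compactly supported in $\cO$. Consider two subsystems which contain the same clusters among those with $\chi(x_m)\ne0$. For every solution $\psi$ of the first there is a solution $u$ of the second with $\chi\psi(t)=u(t)+o(1)$ as $t\to-0$.
\end{lemma}
\begin{proof}
Let $U'$ be the propagator of the second subsystem. We must show that $U'(t_0,t)\chi\psi(t)$ converges. We may assume that $\psi$ has finite energy. Then $M_t(\psi)\to0$ by Lemma \ref{lem3.3}.

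The form \eqref{2.5} is local. So, if $\psi$ is regular, $\chi\psi$ is a regular solution of the second subsystem with source $[\Delta,\chi]\psi$. By approximation,
\begin{gather}\label{3.8}
\chi\psi(t')=U'(t',t)\chi\psi(t)-i\int_t^{t'}U'(t',\sigma)[\Delta,\chi]\psi(\sigma)\,d\sigma
\end{gather}
for all $\psi$ of finite energy.

Let $u$ be a solution of finite energy of the second subsystem. Put
\begin{gather*}
B(t)=\la u,\chi\psi\ra-2t\int\nabla\chi\cdot J(u,\psi).
\end{gather*}
By \eqref{3.8} the first term has the derivative $2\int\nabla\chi\cdot J(u,\psi)$. On $\cO$ both functions solve the free equation, and they are continuous in $t$ with values in $H^1(\cO)$. The usual virial identity, justified by mollifying in $x$, therefore gives
\begin{gather*}
\dot B=-4t\int\nabla\bar u\cdot\chi''\nabla\psi+t\int(\Delta^2\chi)\,\bar u\psi .
\end{gather*}
Consequently, for $t<t'<0$,
\begin{gather}\label{3.9}
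\begin{gathered}
|B(t')-B(t)|\leq CM_t(u)M_t(\psi),\\
|B(t)-\la u,\chi\psi\ra|\leq C|t|\,\|u\|\,\|\psi(t)\|_{H^1(\cO)} .
\end{gathered}
\end{gather}
For the second bound we have integrated by parts.

Since $M_{t_0}(\psi)<\infty$, there are times $t_k\in(-2^{-k},-2^{-k-1})$ such that $|t_k|\,\|\psi(t_k)\|_{H^1(\cO)}\to0$. Let $u_k(t)=U'(t,t_k)\chi\psi(t_k)$. Applying Lemma \ref{lem3.3} to both subsystems, we get
\begin{gather*}
M_{t_k}(u_k)\leq C\|\psi(t_k)\|_{t_k}\leq C .
\end{gather*}
Now use \eqref{3.9} with $u=u_k$, $t=t_k$ and $t'=t_l$. As $k\to\infty$, uniformly in $l>k$,
\begin{gather*}
\la u_k,u_l\ra=\la u_k(t_l),\chi\psi(t_l)\ra=\|u_k\|^2+o(1).
\end{gather*}
Hence $\|u_l-u_k\|^2=\|u_l\|^2-\|u_k\|^2+o(1)$. The left-hand side is nonnegative, so the bounded sequence $\|u_k\|$ converges. It follows that $(u_k)$ is a Cauchy sequence.

Finally, let $t_k\leq t\leq t_{k+1}$. Since $t_k/t_{k+1}\leq4$, formula \eqref{3.8} and the Cauchy--Schwarz inequality give $\|\chi\psi(t)-u_k(t)\|\leq CM_{t_k}(\psi)$, which tends to zero.
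\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.1}]
Choose $\chi_m\in C_0^\infty(B(x_m,3\rho))$ equal to $1$ on $B(x_m,2\rho)$, and put $\chi_0=1-\sum_m\chi_m$. Let $u$ be a collapsing solution. By Lemma \ref{lem3.4},
\begin{gather*}
\chi_mu(t)=u_m(t)+o(1),\qquad m=0,1,\dots,M,
\end{gather*}
where $u_0$ solves the free equation and $u_m$, $m\geq1$, solves the equation with the $m$th cluster alone. All these solutions tend weakly to zero. Thus $u_0=0$, and each $u_m$ is described by Theorem \ref{th3.2}. They concentrate at different points, so $\|u\|^2=\sum\|u_m\|^2$.

The linear isometry $u\mapsto(u_1,\dots,u_M)$ maps onto all $M$-tuples of collapsing solutions of the single clusters. Indeed, such a solution satisfies $u_m=\chi_mu_m+o(1)$. By Lemma \ref{lem3.4}, with the two subsystems interchanged, there is a solution of the full system equal to $u_m+o(1)$. Therefore $\dim\cC_-=\sum n(V_m)$. With Lemma \ref{lem3.1} this proves (i).

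For (ii), write $f=\Om_-\Om_-^*f+P_-f$. The solution starting from the first summand converges strongly to $\Om_-^*f$. The solution starting from the second has just been described, and $p_m=\|u_m\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.2}]
By Lemma \ref{lem3.1}, a solution with $u(-1)=f$ and $u(1)=f'$ exists exactly when $\Om_+^*f'=\Om_-^*f$. This means that $f'\in\Om_+\Om_-^*f+\cC_+$. The solution is strongly continuous exactly when $f\perp\cC_-$ and $f'\perp\cC_+$. This gives (i).

It follows that the continuations are the operators $S=\Om_+\Om_-^*+B$ with $\ran B\subset\cC_+$. For them
\begin{gather*}
\|Sf\|^2=\|f\|^2-\|P_-f\|^2+\|Bf\|^2 .
\end{gather*}
So $S$ is a contraction if and only if $B=CP_-$ with $\|C\|\leq1$. The operator $S_C$ is the orthogonal sum of $C$ and a unitary map of $\cC_-^\perp$ onto $\cC_+^\perp$, which proves the last claim.
\end{proof}

\subsection{The case of two centres}
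Let $V=\{\pm(\frac12,0,0)\}$ and let $\gh$ be the form of $H_V$. By (S1) and Lemma \ref{lem2.1} the only eigenvalue of $H_V$ is $-\kappa^2$, where $\kappa=e^{-\kappa}$. The normalized eigenfunction $e$ is positive, even, symmetric about the first axis and exponentially decreasing. Moreover
\begin{gather}\label{3.10}
\gh(\phi)\geq-\kappa^2|\la e,\phi\ra|^2,\qquad\phi\in\cQ .
\end{gather}

\begin{proof}[Proof of Theorem \ref{th1.3}]
Put $S_\e=U_\e(1,-1)$ and let $0<\e\leq\tau$, with $\tau$ small. By Proposition \ref{pr2.4}, $U_\e$ converges strongly to $U_0$ on the intervals $\tau\leq|t|\leq1$. On $[-\tau,\tau]$ the estimate \eqref{3.1} holds for $U_\e$, uniformly in $\e$. Letting first $\e\to0$ and then $\tau\to0$, we see that $S_\e\Om_-\to\Om_+$ strongly.

It remains to study $c_\e=\la f_+,S_\e f_-\ra$. Since $\|S_\e f_--c_\e f_+\|^2=1-|c_\e|^2$, it suffices to prove that $|c_\e|\to1$ and that a continuous branch $\vartheta(\e)$ of $\arg c_\e$ has the stated behaviour.

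Apply Lemma \ref{lem2.5} with $de^{i\varphi}=vt+i\e$. Then $d^2\dot\varphi=-\e v$ and $d^3\ddot d=\e^2v^2$. The new centres form the set $V$, and the new form is
\begin{gather*}
\gm_s(\phi)=\gm(\phi)+d\sum_j\a_j|q_j|^2,\\
\gm(\phi)=\int\Big(|(D+iA)\phi|^2+\big(W+\tfrac14\e^2v^2\xi_3^2\big)|\phi|^2\Big),\qquad
A=\tfrac12\e v\,\mathbf e_3\times\xi .
\end{gather*}
These forms are closed on a common domain, so Kisy\'nski's theorem applies. By \eqref{2.9}, $L_t$ maps their solutions to solutions for $U_\e$.

Let $\phi$ be the solution equal to $e$ at $t=-\tau$. On $[-\tau,\tau]$ both $d$ and its total variation are $O(\tau)$. By \eqref{2.2}, $|q_j|^2\leq C(\gm(\phi)+C)$ uniformly in $\e$. Hence \eqref{2.8} and Gronwall's lemma give
\begin{gather}\label{3.11}
\gm(\phi)=\gm(e)+O(\tau)=-\kappa^2+O(\tau),\qquad|t|\leq\tau .
\end{gather}
Take a partition $\zeta_1^2+\zeta_2^2=1$ with $\zeta_1=1$ for $|\xi|\leq\e^{-1/2}$, $\zeta_1=0$ for $|\xi|\geq2\e^{-1/2}$ and $|\nabla\zeta_i|\leq C\e^{1/2}$. Then
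\begin{gather*}
\gm(\phi)=\gm(\zeta_1\phi)+\gm(\zeta_2\phi)+O(\e),\qquad\gm(\zeta_2\phi)\geq0 .
\end{gather*}
On the support of $\zeta_1$ we have $|A|\leq C\e^{1/2}$. So $\|D(\zeta_1\phi)\|\le C$ and $\gm(\zeta_1\phi)\geq\gh(\zeta_1\phi)-C\e^{1/2}$. By \eqref{3.10} and \eqref{3.11}, the function $a_\e(t)=\la e,\phi\ra$ satisfies
\begin{gather}\label{3.12}
|a_\e(t)|^2\geq1-C\tau^{1/2},\qquad|t|\leq\tau .
\end{gather}
Since $e$ decays exponentially and $\e\leq d$, we also have
\begin{gather*}
i\,\frac{da_\e}{ds}=\gm_s(e,\phi)=-\kappa^2a_\e+O(d).
\end{gather*}
For fixed $\tau$, the increment of $\arg a_\e$ over $[-\tau,\tau]$ is therefore
\begin{gather}\label{3.13}
\kappa^2\int_{-\tau}^\tau\frac{dt}{d^2}+O\Big(\int_{-\tau}^\tau\frac{dt}d\Big)
=\frac{\pi\kappa^2}{v\e}+O\Big(\log\frac1\e\Big).
\end{gather}
The function $a_\e(t)$ is jointly continuous and does not vanish, so this increment is continuous in $\e$.

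As $\e\to0$, the vectors $L_{\pm\tau}e$ converge to the normalized profiles appearing in \eqref{1.3} at $t=\pm\tau$. By Theorem \ref{th1.1}, these profiles differ from unimodular multiples of $U_0(\pm\tau,\pm1)f_\pm$ by terms that tend to zero with $\tau$. Thus there are constants $\gamma_\tau$ with $|\gamma_\tau|=1$ and
\begin{gather*}
\lim_{\tau\to0}\ \limsup_{\e\to0}\,|c_\e-\gamma_\tau a_\e(\tau)|=0 .
\end{gather*}
Together with \eqref{3.12} this gives $|c_\e|\to1$. For one fixed small $\tau$ and all small $\e$, the quotient $c_\e/(\gamma_\tau a_\e(\tau))$ lies in the right half-plane. Hence $\vartheta(\e)$ differs from \eqref{3.13} by a bounded quantity. Since $\vartheta$ is continuous and tends to infinity, $e^{i\vartheta(\e)}$ takes every value on the unit circle for arbitrarily small $\e$.
\end{proof}

\begin{remark}
For two or three colliding centres one always has $n(V)=1$. For three centres this follows from ${\rm tr}\,\L=0$ and $\det\L>0$. For four centres the velocities matter. Let $V$ be the vertex set of a rectangle with sides $a\leq b$ and diagonal $c$. Then $\L$ has one positive and two negative eigenvalues, together with the eigenvalue $a^{-1}-b^{-1}-c^{-1}$, whose eigenvector has sum zero. So $n(V)=2$ if $a^{-1}\geq b^{-1}+c^{-1}$, and $n(V)=1$ otherwise. The case of equality shows that the second term in \eqref{1.2} is needed.
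\end{remark}

\begin{remark}
If there are several collision times, each satisfying (a), the theorems apply to them in turn. Collisions in which two centres meet with equal velocities are not covered. For them Lemma \ref{lem3.1} and the description \eqref{1.4} remain valid, with the same proofs, but we do not determine the dimensions of $\cC_\pm$.
\end{remark}

\end{document}
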